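# One-sided Muckenhoupt weights in every dimension: Tauberian conditions, Solyanik estimates and the $A_p^+$ problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagelstein, Parissis and Saari characterized the one-sided class $A_\infty^+$ on the line by a Tauberian condition and by a Solyanik estimate. We prove that in every dimension these two conditions are equivalent to each other and to a local condition, with a Solyanik exponent of optimal order. For $n\ge2$ the resulting class lies strictly between $\bigcup_pA_p^+$ and the Fujii–Wilson class. We also determine when $A_p^+(\mathbb R^n)$, $1<p<\infty$, characterizes the one-weight inequalities for the one-sided maximal operator. It characterizes the weak type $(p,p)$ exactly when $n\le3$, and the strong type exactly when $n=1$. It always implies the strong type $(q,q)$ for $q>p$.

## 1. Introduction

A weight is a nonnegative locally integrable function on $\mathbb R^n$ that is not zero a.e. Cubes have sides parallel to the axes. We write $\ell(Q)$ for the side length, $x_Q$ for the lower corner, $LQ$ for the concentric dilate, and $\langle f\rangle_Q$ for the average. Put
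$$Q^+(x,h)=x+[0,h)^n,\qquad Q^-(x,h)=x+[-h,0)^n,\qquad \widehat Q=Q^+(x_Q,2\ell(Q)),$$
$$M^\pm f(x)=\sup_{h>0}\langle|f|\rangle_{Q^\pm(x,h)},\qquad H_\alpha(E)=\{M^+1_E>\alpha\}.$$
The Tauberian constant $C_w(\alpha)\in[1,\infty]$ is the least constant such that $w(H_\alpha(E))\le C_w(\alpha)w(E)$ for all measurable $E$.

For $1<p<\infty$ let $\sigma=w^{1-p'}$. With the convention $0\cdot\infty=0$, set
$$[w]_{x,h}=\langle w\rangle_{Q^-(x,h)}\langle\sigma\rangle_{Q^+(x,h)}^{p-1},\qquad [w]_{A_p^+}=\sup_{x,h}[w]_{x,h}.$$
We write $w\in A_p^+$ if this supremum is finite. The one-sided Fujii–Wilson constant is
$$[w]_{A_\infty^+}=\sup_{w(Q)>0}\frac1{w(Q)}\int_QM^-(w1_Q).$$

### Previous results

For $n=1$, Sawyer [S2] proved that $A_p^+$ characterizes both the weak and the strong type $(p,p)$ of $M^+$. Moreover $w\in\bigcup_pA_p^+$ if and only if $[w]_{A_\infty^+}<\infty$ [MT]. The main theorem of Hagelstein, Parissis and Saari [HPS] adds two equivalent conditions:

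- $C_w(\alpha_0)<\infty$ for one $\alpha_0\in(0,1)$;
- $C_w(\alpha)-1\lesssim(1-\alpha)^\delta$ as $\alpha\to1$, for some $\delta>0$.

They obtain $\delta=c/[w]_{A_\infty^+}$ and leave higher dimensions open. Parissis and Rela [PR] later found the exact one-dimensional reverse Hölder inequalities.

For $n=2$, Forzani, Martín-Reyes and Ombrosi [FMO] proved that $A_p^+$ characterizes the weak type, even for pairs of weights. The strong type in the plane is stated as an open problem by Lerner and Ombrosi [LO].

For $n\ge3$, Wang [W] recently showed that the *two-weight* weak type characterization fails. He also reports an unpublished one-weight counterexample of Nazarov and Ombrosi for $n=3$ and $p=1$.

Positive results in all dimensions are known for operators with a lag; see Ombrosi [O] and Kinnunen and Saari [KS]. In the parabolic setting with a time lag, Kong, Yang and Yuan [KYY] recently proved that the reverse Hölder, $A_\infty^+$ and $\bigcup_pA_p^+$ classes coincide.

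### New results

The first theorem extends the main theorem of [HPS] to all dimensions. Its condition (i) is a one-sided form of a classical condition of Coifman and Fefferman.

**Theorem A.** *For a weight $w$ on $\mathbb R^n$, $n\ge1$, the following are equivalent.*

*(i) There are $\beta,\gamma\in(0,1]$ such that $|\{y\in\widehat Q:w(y)\ge\gamma\langle w\rangle_Q\}|\ge\beta|Q|$ for every cube $Q$.*

*(ii) There is $\delta>0$ such that $C_w(\alpha)-1\lesssim(1-\alpha)^\delta$ as $\alpha\to1^-$.*

*(iii) $C_w(\alpha_0)<\infty$ for some $\alpha_0\in(0,1)$.*

*In this case $[w]_{A_\infty^+}<\infty$, and for $(1+\alpha_0)/2\le\alpha<1$,*
$$C_w(\alpha)-1\le C_n\,C_w(\alpha_0)\left(\frac{1-\alpha}{(1-\alpha_0)^{n^2}}\right)^{c_n/[w]_{A_\infty^+}}.\tag{1}$$
*The exponent is optimal up to the value of $c_n$. For $n\ge2$, the class $\mathcal T$ of these weights satisfies*
$$\bigcup_{p>1}A_p^+\subsetneq\mathcal T\subsetneq\{w:[w]_{A_\infty^+}<\infty\}.\tag{2}$$

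The three classes in (2) coincide on the line. For $n\ge2$, therefore, neither of the two definitions of $A_\infty^+$ used in [HPS] can replace (i). The next theorem describes the smallest of the three classes.

**Theorem B.** *Let $1<p<\infty$.*

*(a) For every $n$, every $w\in A_p^+$ and $p<q<\infty$, we have $\|M^+\|_{L^q(w)\to L^q(w)}\le C_{n,p,q}[w]_{A_p^+}^{1/q}$.*

*(b) For $n\ge2$, the weight $w(x)=(1+|x_1|)^{2p-1}e^{x_2}$ belongs to $A_p^+$, but $M^+$ is unbounded on $L^p(w)$. Hence $w\notin A_s^+$ for $1<s<p$.*

*(c) For $n=3$, $M^+:L^p(w)\to L^{p,\infty}(w)$ if and only if $w\in A_p^+$.*

*(d) For $n\ge4$, there is a positive $w\in A_p^+$ such that $M^+$ does not map $L^p(w)$ to $L^{p,\infty}(w)$.*

Part (b) answers the question in [LO] negatively. Part (c) holds even though its two-weight version is false.

**Corollary C.** *For every weight on $\mathbb R^n$, with $\inf\emptyset=\infty$,*
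$$\inf\{p>1:w\in A_p^+\}=\inf\{p>1:M^+\text{ is bounded on }L^p(w)\}=\max\Big\{1,\ \limsup_{\alpha\to0}\frac{\log C_w(\alpha)}{\log(1/\alpha)}\Big\}.$$

The proofs use only textbook tools. We write $M$ for the uncentered maximal operator over cubes and $M_P$ for the dyadic maximal operator local to $P$. A Whitney decomposition of a bounded open set $\Omega$ is a partition into cubes $P$ such that $3P\subset\Omega$, the cubes $3P$ have overlap at most $C_n$, and $C_nP\not\subset\Omega$. Distances are taken in the sup norm.

## 2. Three lemmas

The first lemma is the familiar greedy passage from a packing condition to disjoint subsets; compare [LN].

**Lemma 1.** *Let $0\le f\in L^1_{\rm loc}$, and let $B_1,\dots,B_N$ be bounded measurable sets with $\int_{B_i}f\ge m_i>0$. Suppose that*
$$\sum_{j\le i,\ B_j\cap B_i\ne\emptyset}m_j\le\Lambda m_i\qquad\text{for all }i.\tag{3}$$
*Then there are disjoint sets $G_i\subset B_i$ with $\int_{G_i}f=m_i/\Lambda$. If also $w>0$ and the sets $X_i$ satisfy $w(X_i)\sigma(B_i)^{p-1}\le Km_i^p$, then*
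$$\sum_iw(X_i)\le K\Lambda^p\int f^pw.$$

*Proof.* Choose the $G_i$ in order. By (3), the earlier sets remove at most $m_i-m_i/\Lambda$ of the mass of $f$ on $B_i$, so $G_i$ can be chosen. Hölder's inequality gives $(m_i/\Lambda)^p\le\sigma(B_i)^{p-1}\int_{G_i}f^pw$. Thus $w(X_i)\le K\Lambda^p\int_{G_i}f^pw$, and we sum over $i$. ∎

A *grid* is the image of the family of dyadic cubes under a positive diagonal linear map. Suppose that $R_1,\dots,R_N$ are disjoint boxes of a grid, in order of increasing size, and that $B_i\subset LR_i$ with $L\ge1$. If $j\le i$ and $B_j$ meets $B_i$, then $R_j\subset3LR_i$. Consequently, for any $\kappa>0$,
$$\text{(3) holds with }m_i=\kappa|R_i|\text{ and }\Lambda=(3L)^n.\tag{4}$$
This gives a variant of the dyadic theorem of [O].

**Lemma 2.** *Let $w>0$. For each box $R$ of a grid, let $B_R\subset LR$ satisfy $w(R)\sigma(B_R)^{p-1}\le K(\kappa|R|)^p$. Then*
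$$\Big\|\sup_R\frac{1_R}{\kappa|R|}\int_{B_R}|f|\Big\|_{L^{p,\infty}(w)}\le(3L)^nK^{1/p}\|f\|_{L^p(w)}.$$

*Proof.* By homogeneity, consider the level $1$. Take any finite family of boxes with $\int_{B_R}|f|>\kappa|R|$ and keep the maximal ones. Apply (4) and Lemma 1 with $X_i=R_i$. ∎

The third lemma is a known type of weak reverse Hölder estimate; see [AHT]. We include a proof.

**Lemma 3.** *Consider the following conditions on a weight $v$, each required for all cubes $P$, with $K,A\ge1$:*
$$\langle v\rangle_P\le K\langle v^{1/2}\rangle_{3P}^2,\tag{5}$$
$$\int_PM_Pv\le A\,v(3P),\tag{6}$$
$$v(F)\le2(|F|/|P|)^\rho\,v(3P)\quad\text{for all measurable }F\subset P.\tag{7}$$
*Then (5) implies (6) with $A=C_nK$, and (6) implies (7) with $\rho=c_n/A$.*

*Proof.* Under (5) we have $M_Pv\le K\,M(v^{1/2}1_{3P})^2$ on $P$. The $L^2$ bound for $M$ gives (6).

Assume (6), and let $F\subset P$ have $v(F)>0$ and $|F|<|P|/2$. For $v(F)/|P|<\lambda<v(F)/(2|F|)$, the Calderón–Zygmund decomposition of $v1_F$ gives
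$$\tfrac12v(F)\le v(F\cap\{v>\lambda\})\le2^n\lambda\,|\{x\in P:M_Pv>\lambda\}|.$$
Divide by $\lambda$ and integrate to get
$$v(F)\log\frac{|P|}{2|F|}\le2^{n+1}A\,v(3P).\tag{8}$$

For a bounded set $G$, put $G'=\{M1_G>s\}$, where $s=e^{-C_*A}$. This open set contains almost all of $G$, and its Whitney cubes $R$ satisfy $|G\cap R|\le C_ns|R|$. Apply (8) in each $R$ and sum. If $C_*=C_*(n)$ is large, we obtain $v(G)\le\frac12v(G')$. With $t=3^n/s$, we also have $|G'|\le t|G|$, and $G'$ lies within distance $\frac13(t|G|)^{1/n}$ of $G$.

Now let $F\subset P$ have positive measure. Put $F_0=F$ and $F_{j+1}=F_j'$, and let $k$ be maximal with $t^k|F|\le|P|$. Since $t^{1/n}\ge3$, the set $F_k$ lies within distance $\ell(P)/2$ of $F$. Hence $v(F)\le2^{-k}v(3P)$. This gives (7) with exponent $\log2/\log t\ge c_n/A$. ∎

## 3. Proof of Theorem A

### (iii) implies (i)

Let $K=C_w(\alpha_0)$, $\gamma=2^{-n-1}/K$ and $E=\{y\in\widehat Q:w(y)<\gamma\langle w\rangle_Q\}$. Suppose that $|\widehat Q\setminus E|<(1-\alpha_0)|Q|$. Since $Q^+(y,\ell(Q))\subset\widehat Q$ for $y\in Q$, we get $Q\subset H_{\alpha_0}(E)$. Then
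$$w(Q)\le Kw(E)\le w(Q)/2.$$
So $w(Q)=0$ and $E$ is empty, a contradiction. Thus (i) holds with $\beta=1-\alpha_0$.

### (i) implies (iii)

Put $\eta=2^{-n-2}\beta$ and $\varepsilon=\eta/n$. For $x\in H_{1-\eta}(E)$, choose $h$ with $|Q^+(x,h)\setminus E|<\eta h^n$. Choose a dyadic cube $P\ni x$ with $\varepsilon h/2<\ell(P)\le\varepsilon h$, and let $Q=Q^+(x_P,h/2)\supset P$. Then
$$|\widehat Q\setminus E|\le(\eta+n\varepsilon)h^n=\tfrac12\beta|Q|.$$
By (i), the set $B_P=\{y\in E\cap\widehat Q:w(y)\ge\gamma\langle w\rangle_Q\}$ has measure at least $\beta|Q|/2\ge|P|$. Also $B_P\subset(4/\varepsilon)P$, and $w\ge\gamma\varepsilon^n\langle w\rangle_P$ on $B_P$.

The countably many cubes $P$ obtained in this way cover $H_{1-\eta}(E)$. Fix one $B_P$ for each of them. Take a finite subfamily and keep its maximal members $P_i$. By (4) and Lemma 1 with $f=1$, there are disjoint $G_i\subset B_{P_i}$ with $|G_i|=|P_i|/\Lambda$, where $\Lambda=(12/\varepsilon)^n$. Therefore
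$$\sum_iw(P_i)\le\frac{\Lambda}{\gamma\varepsilon^n}\sum_iw(G_i)\le\frac{\Lambda}{\gamma\varepsilon^n}\,w(E).$$
Hence $C_w(1-\eta)<\infty$.

### (i) implies $[w]_{A_\infty^+}<\infty$

Condition (i) gives $\langle w\rangle_R\le C\langle w^{1/2}\rangle_{\widehat R}^2$ for every cube $R$. Let $x\in3P$, and let $S\ni x$ be a cube meeting $P$. Choose a cube $R$ with $S\cap P\subset R\subset P$ and $\ell(R)=\min(\ell(S),\ell(P))$. Then $\langle w1_P\rangle_S\le\langle w\rangle_R$, $x\in3R$, and $\widehat R\subset\widehat P\cap3R$. Thus $M(w1_P)\le C\,M(w^{1/2}1_{\widehat P})^2$ on $3P$, and
$$\int_{3P}M(w1_P)\le Cw(\widehat P)\qquad\text{for all cubes }P.\tag{9}$$

We show that (9) alone implies $[w]_{A_\infty^+}<\infty$. After a translation, let $Q=[-h,0)^n$ and $d(y)=\min_i|y_i|$. Partition $Q$ into its maximal dyadic subcubes $P$ with $\inf_Pd\ge2\ell(P)$. Then $\widehat P\subset Q$, and $\ell(P)\le d\le6\ell(P)$ on $\widehat P$. So the cubes $\widehat P$ have bounded overlap.

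The function $M^-(w1_P)$ vanishes unless $y\ge x_P$ coordinatewise. Within $Q$, such points lie in a slab of width $6\ell(P)$. Off $3P$, the function is at most $C_nw(P)(\ell(P)+|y-x_P|)^{-n}$, whose integral over that slab is at most $C_nw(P)$. Together with (9), this gives
$$\int_QM^-(w1_Q)\le\sum_P\int_QM^-(w1_P)\le C\sum_Pw(\widehat P)\le Cw(Q).$$

### (iii) implies (1) and (ii)

By the preceding steps, $1\le[w]_{A_\infty^+}<\infty$. We first check (6).

Let $R$ be a dyadic subcube of $P$ with $\langle w\rangle_R>\lambda$. Its translate by $\ell(R)(1,\dots,1)$ lies in
$$U_\lambda=\{y\in\widehat P:M^-(w1_{\widehat P})(y)>2^{-n}\lambda\}.$$
Hence $R\subset\{M1_{U_\lambda}\ge2^{-n}\}$, and so $|\{M_Pw>\lambda\}|\le C_n|U_\lambda|$. Integrating in $\lambda$ gives (6) with $A=C_n[w]_{A_\infty^+}$. By Lemma 3, $w$ satisfies (7) with $\rho=c_n/[w]_{A_\infty^+}$.

Next we need the unweighted estimate of Solyanik [So]: for bounded measurable $S$,
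$$|H_\alpha(S)\setminus S|\le C_n(1-\alpha)^{1/n}|S|,\qquad\tfrac12\le\alpha<1.\tag{10}$$
Here is a proof. We may take $S$ Borel. Let $\theta=(1-\alpha)^{1/n}$, and let $M_i^+$ be the forward maximal operator in the $i$th variable. Put $S_0=S$ and $S_i=S_{i-1}\cup\{M_i^+1_{S_{i-1}}>1-\theta\}$. The rising sun lemma gives $|S_i|\le|S_{i-1}|/(1-\theta)$. If $x\notin S_n$, Fubini's theorem gives $|Q^+(x,h)\setminus S|\ge\theta^nh^n$ for all $h$. Thus $H_\alpha(S)\subset S_n$, and (10) follows because $(1-\theta)^{-n}-1\le C_n\theta$.

To prove (1), it suffices by monotone convergence to consider bounded $E$. Put
$$\Omega=H_{\alpha_0}(E),\qquad F=H_\alpha(E)\setminus E,\qquad\varepsilon=\frac{1-\alpha_0}{2n}.$$
The set $\Omega$ is bounded and open, and it contains $F$. Let $P$ be a Whitney cube of $\Omega$. For $x\in F\cap P$, choose $h$ with $\langle1_E\rangle_{Q^+(x,h)}>\alpha$. If $|x'-x|\le\varepsilon h$, then
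$$\langle1_E\rangle_{Q^+(x',h)}>\alpha-n\varepsilon\ge\alpha_0,$$
so $x'\in\Omega$. Hence $h\le C_n\ell(P)/\varepsilon$.

It follows that $F\cap P\subset H_\alpha(S)\setminus S$ for $S=E\cap(C_n/\varepsilon)P$. By (10),
$$|F\cap P|\le C_n(1-\alpha)^{1/n}(1-\alpha_0)^{-n}|P|.$$
Apply (7) in each $P$ and sum:
$$w(F)\le C_n\left(\frac{1-\alpha}{(1-\alpha_0)^{n^2}}\right)^{\rho/n}w(\Omega).$$
Since $w(\Omega)\le C_w(\alpha_0)w(E)$, this proves (1) and (ii). The implication from (ii) to (iii) is trivial.

### Optimality of the exponent

Let $w=|x_1+\dots+x_n|^{\rho-1}$ with $0<\rho\le1$. Then $Mw\le C_n\rho^{-1}w$, so $[w]_{A_\infty^+}\le C_n/\rho$ and (i) holds.

Let $E=\{x\in(-2,2)^n:\sum x_i>0\}$ and $\theta=(1-\alpha)^{1/n}$. If $x\in(-1,1)^n$ and $-\theta<\sum x_i<0$, then $Q^+(x,1)\setminus E$ is a simplex of volume less than $\theta^n$. So $x\in H_\alpha(E)\setminus E$. Thus $C_w(\alpha)-1\gtrsim(1-\alpha)^{\rho/n}$, and every admissible exponent is at most $\rho/n\le C_n/[w]_{A_\infty^+}$. Comparison with (1) also shows that $[w]_{A_\infty^+}\approx1/\rho$.

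### The strict inclusions

The inclusion $A_p^+\subset\mathcal T$ follows from Theorem B(a), which is proved independently below. Let $n\ge2$.

First take $w=e^{x_1-x_2}$. Translations multiply $w$ by constants, so it suffices to check (i) for $Q=[0,h)^n$. Here $\langle w\rangle_Q\le e^h$, and $\{y\in\widehat Q:y_1-y_2\ge h\}$ has measure at least $|Q|/2$. So $w\in\mathcal T$.

On the other hand, let $E_h=\{y\in[0,h)^n:y_2-y_1>\sqrt h\}$. As $h\to\infty$, we have $w(E_h)\to0$ and $|E_h|/h^n\to1/2$. If $\alpha<1/2$, then $[-1,0)^n\subset H_\alpha(E_h)$ for large $h$, so $C_w(\alpha)=\infty$. By Theorem B(a), $w$ lies in no $A_p^+$.

Next take $w=e^{x_1}1_{\{|x_1-x_2|<1\}}$. Condition (i) fails for $Q=[0,h)^n$ as $h\to\infty$, because $|\widehat Q\cap\{w>0\}|=O(h^{n-1})$.

Suppose that $w(y)>0$ and $h/3<s<2h/3$. The set of $t\in(0,h)$ with $|y_1+s-y_2-t|<1$ has measure at least $\min(1,h/3)$. Therefore
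$$w(Q^+(y,h))\ge w(y)\,h^{n-2}\,\tfrac h3\,e^{h/3}\min(1,\tfrac h3)\ge\tfrac19h^nw(y).$$
Thus $\sup_Pw\le C_n\langle w\rangle_{\widehat P}$ for every cube $P$. This gives (9), and hence $[w]_{A_\infty^+}<\infty$. ∎

## 4. The strong type

The weak type $(p,p)$ implies $A_p^+$ by the usual test. Take $f=(w+\varepsilon)^{1-p'}1_{Q^+}$, note that $f^pw\le f$ and $M^+f\ge2^{-n}\langle f\rangle_{Q^+}$ on $Q^-$, and let $\varepsilon\to0$.

Lebesgue differentiation gives $[w]_{A_p^+}\ge1$, so
$$[w+\varepsilon]_{A_p^+}\le[w]_{A_p^+}+1\le2[w]_{A_p^+}.$$
Our bounds in (a) and (c) depend on $w$ only through an upper bound for $[w]_{A_p^+}$. In those proofs we may therefore assume that $\inf w>0$, and that $f\ge0$ is bounded with compact support.

**Proof of Theorem B(a).** For $k\in\{1,2,\dots\}^n$ put $|k|=\sum k_i$ and
$$T_kf(x)=\sup_{h\in2^{\mathbb Z}}h^{-n}\int_{x+\prod_i[s_i,2s_i)}f,\qquad s_i=2^{-k_i}h.$$
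Then $M^+f\le2^n\sum_kT_kf$ and $\|T_kf\|_\infty\le2^{-|k|}\|f\|_\infty$.

For fixed $k$, consider the grid of dyadic boxes with sides $s_1,\dots,s_n$, as $h$ varies. If such a box $R$ has upper corner $\xi$, set $B_R=\xi+\prod_i[0,2s_i)\subset5R$. For $x\in R$, the domain of integration above lies in $B_R$. Since $R\subset Q^-(\xi,h)$ and $B_R\subset Q^+(\xi,h)$,
$$w(R)\sigma(B_R)^{p-1}\le[w]_{A_p^+}h^{np},\qquad h^n=2^{|k|}|R|.$$
By Lemma 2, $T_k$ has weak $(p,p)$ norm at most $15^n[w]_{A_p^+}^{1/p}$, uniformly in $k$. Marcinkiewicz interpolation gives
$$\|T_k\|_{L^q(w)\to L^q(w)}\le C_{n,p,q}[w]_{A_p^+}^{1/q}\,2^{-|k|(1-p/q)}.$$
These bounds are summable in $k$. ∎

**Proof of Corollary C.** The first equality follows from (a) and the necessity of $A_p^+$. Boundedness on $L^p(w)$ gives $C_w(\alpha)\le C\alpha^{-p}$.

Conversely, let $s$ exceed the last expression in the corollary. Since $C_w$ is nonincreasing, $C_w(\alpha)\le C\alpha^{-s}$ on $(0,1)$. So $M^+$ has restricted weak type $(q,q)$ with respect to $w$ for every $q\ge s$. By the Stein–Weiss form of the Marcinkiewicz theorem, it is bounded on $L^q(w)$ for $q>s$. ∎

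**Proof of Theorem B(b).** The quantity $[\,\cdot\,]_{x,h}$ is multiplicative on tensor products. In one variable, direct integration gives
$$[e^{\cdot/\varepsilon}]_{t,h}\le C_p\min(1,\varepsilon/h)^p.\tag{11}$$

Let $g(t)=(1+|t|)^{2p-1}$. If $h\le1$ or $|t|\ge2h$, then $g$ is comparable to a constant on $[t-h,t+h]$, so $[g]_{t,h}\le C_p$. Otherwise, since $g^{1-p'}\in L^1(\mathbb R)$,
$$[g]_{t,h}\le C_ph^{2p-1}h^{1-p}=C_ph^p.$$
By (11) with $\varepsilon=1$, we conclude that $w\in A_p^+$.

Let $f$ be the indicator of $[0,1]^2\times[0,3N]^{n-2}$. On $(-N,-1)\times(-1,0)\times(0,N)^{n-2}$, the choice $h=2|x_1|$ gives $M^+f(x)\ge(2|x_1|)^{-2}$. Hence
$$\frac{\int(M^+f)^pw}{\int f^pw}\ge c\int_1^Nt^{-2p}\,t^{2p-1}\,dt=c\log N.$$
So $M^+$ is unbounded on $L^p(w)$. The last assertion of (b) follows from (a). ∎

## 5. The weak type in dimension three

In this section $n=3$, and $\mathcal D_r$ denotes the dyadic cubes of side $r\in2^{\mathbb Z}$. For $P\in\mathcal D_r$ and $k\ge0$ define the tubes
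$$P^{\pm,k}=3P\pm[0,2^kr]e_1.$$
The proof rests on a dichotomy. If a cube carries little of the mass of its tube, the $A_p^+$ condition yields a gain. The cubes that carry much of that mass satisfy a Carleson condition, which lets us sum over scales.

**Lemma 4.** *Let $v>0$ satisfy (5). There are an integer $k_0\ge1$ and a constant $C$, depending only on $K$, with the following property. For either sign and every integer $a\ge0$, the family*
$$\mathcal F_a^\pm(v)=\{P\text{ dyadic}:v(P^{\pm,a+k_0})\le2^{a+1}v(P)\}$$
*satisfies*
$$\sum_{P\in\mathcal F_a^\pm(v),\ P\subset P_0}v(P)\le C(a+1)v(P_0)\qquad\text{for all dyadic }P_0.$$

*Proof.* By reflection, take the sign $+$. Passing to the maximal cubes of the family inside $P_0$, we may assume that $P_0$ belongs to the family. Then $v(3P_0)\le2^{a+1}v(P_0)$.

Put $L=2^{a+k_0}$ and $g=v^{1/2}1_{P_0}$. Let $\Phi_rg(x)$ be the average of $g$ over $x+[-2r,2r]^3$. Let $\Psi_rg(x)$ be its average over $x+[0,Lr]\times[0,r]^2$.

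First consider the cubes $P\in\mathcal D_r$ of the family whose tube $P^{+,a+k_0}$ lies in $P_0$. For $x\in P$, condition (5) and the Cauchy–Schwarz inequality give
$$\Phi_rg(x)\ge(3/4)^3K^{-1/2}\langle v\rangle_P^{1/2},\qquad \Psi_rg(x)\le\Big(\frac{2^{a+1}v(P)}{Lr^3}\Big)^{1/2}=2^{(1-k_0)/2}\langle v\rangle_P^{1/2}.$$
Fix $k_0$ so that the second bound is at most half of the first. Then
$$v(P)\le C\int_P|(\Phi_r-\Psi_r)g|^2.$$

The operator $\Phi_r-\Psi_r$ has Fourier multiplier $m(r\xi)$, where $m$ is the difference of the Fourier transforms of two normalized box indicators. All sides of these boxes lie between $1$ and $4L$, so
$$|m(\xi)|\le C\min(L|\xi|,\,1,\,|\xi|^{-1}).$$
Thus $\sum_{r\in2^{\mathbb Z}}|m(r\xi)|^2\le C(1+\log L)$. By Plancherel's theorem, the cubes under consideration contribute at most $C(a+1)\|g\|_2^2=C(a+1)v(P_0)$.

The remaining cubes of side $2^{-j}\ell(P_0)$ lie in a boundary layer of $P_0$ of measure at most $CL2^{-j}|P_0|$. By Lemma 3, their total $v$-measure is at most
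$$v(P_0)\min\{1,\ C2^a(L2^{-j})^\rho\},\qquad\rho=\rho(K)>0.$$
The sum over $j\ge0$ is at most $C(a+1)v(P_0)$. ∎

We recall the dyadic Carleson embedding theorem. Suppose that $\sum_{P\in\mathcal F,\,P\subset P_0}v(P)\le\Lambda v(P_0)$ for all dyadic $P_0$, with $\Lambda\ge1$. Then
$$\sum_{P\in\mathcal F}\Big|\frac1{v(P)}\int_P\phi v\Big|^qv(P)\le C_q\Lambda\int|\phi|^qv,\qquad1<q<\infty.\tag{12}$$
By duality, the map $(c_P)\mapsto\sum_{P\in\mathcal F}c_P1_P$ has norm at most $C_q\Lambda$ from $\ell^q(\mathcal F,v(P))$ to $L^q(v)$, for all $1<q<\infty$. Real interpolation then gives
$$\Big\|\sum_{P\in\mathcal F}c_P1_P\Big\|_{L^{p,\infty}(v)}\le C_p\Lambda\,\sup_{\lambda>0}\lambda\Big(\sum_{P\in\mathcal F,\ |c_P|>\lambda}v(P)\Big)^{1/p}.\tag{13}$$

### Proof of Theorem B(c)

Necessity was shown in Section 4. Let $w\in A_p^+$, with the reductions made there. Constants may depend on $p$ and $[w]_{A_p^+}$. Since $p>1$, the space $L^{p,\infty}(w)$ is normable, so we may add series of weak type bounds.

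Both $w$ and $\sigma$ satisfy (5). Indeed, by monotonicity of power means,
$$\langle w\rangle_{Q^-}\le[w]_{A_p^+}\langle w^{1/2}\rangle_{Q^+}^2,\qquad\langle\sigma\rangle_{Q^+}\le[w]_{A_p^+}^{p'-1}\langle\sigma^{1/2}\rangle_{Q^-}^2.$$
Take a common constant $K$ in (5), and let $k_0$ be given by Lemma 4.

**Step 1: discretization.** Permuting coordinates preserves $A_p^+$. So it suffices to treat the part of $M^+f(x)$ coming from points $x+d$ with $0<d_1\le d_2\le d_3$. For such $d$ there are $r\le h$ in $2^{\mathbb Z}$ with $d_1\in[8r,16r)$ and $d_3\in[8h,16h)$.

For $x\in P\in\mathcal D_r$ put
$$S(P,h)=x_P+[8r,17r)\times[8r,17h)\times[8h,17h),\qquad T_{r,h}f(x)=h^{-3}\int_{S(P,h)}f.$$
The box $S(P,h)$ is a union of cubes of $\mathcal D_r$ and contains $x+d$. Since $\sum_{8h<H}h^3\le H^3$ for every $H>0$, it suffices to bound
$$\sup_h\sum_{r\le h}T_{r,h}f.$$

From now on write $h=2^kr$. For $x\in P\in\mathcal D_r$ define the nonnegative integers
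$$a_{r,h}(x)=\Big\lfloor\log_2\frac{w(P^{-,k})}{w(P)}\Big\rfloor,\qquad b_{r,h}(x)=\Big\lfloor\log_2\frac{\sigma(P^{+,k})}{\sigma(P)}\Big\rfloor.$$
We split $T_{r,h}=T'_{r,h}+\sum_{a,b\ge0}T^{a,b}_{r,h}$, where
$$T'_{r,h}f=T_{r,h}\big(f1_{\{b_{r,h}>k-k_0\}}\big),$$
$$T^{a,b}_{r,h}f=\begin{cases}1_{\{a_{r,h}=a\}}\,T_{r,h}\big(f1_{\{b_{r,h}=b\}}\big),&k\ge b+k_0,\\0,&k<b+k_0.\end{cases}$$

**Step 2: the gain.** Let $\Gamma=[2r,20r]\times[2r,20h]^2$. We claim that, for any $\xi\in\mathbb R^3$ and any integers $a,b$, sets
$$X\subset(\xi-\Gamma)\cap\{a_{r,h}\ge a\},\qquad Y\subset(\xi+\Gamma)\cap\{b_{r,h}\ge b\}$$
satisfy
$$w(X)\sigma(Y)^{p-1}\le C\,2^{-a-b(p-1)}h^{3p}.\tag{14}$$

If $P\in\mathcal D_r$ meets $X$, then $w(P)\le2^{-a}w(P^{-,k})$, and $P^{-,k}\subset Q^-(\xi,23h)$ up to a null set. Each row of cubes parallel to $e_1$ contains at most $20$ such $P$, so these tubes have bounded overlap. Hence $w(X)\le C2^{-a}w(Q^-(\xi,23h))$. In the same way, $\sigma(Y)\le C2^{-b}\sigma(Q^+(\xi,23h))$. The $A_p^+$ condition now gives (14).

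**Step 3: the operators $T'_{r,h}$.** Fix $k$. The second factor $[8r,17h)$ in the definition of $S(P,h)$ is covered by the intervals $[8s,17s)$, where $s=2^jr$ and $0\le j\le k$.

Fix $j$ as well, and consider the grid of dyadic boxes $R$ with sides $(r,s,h)=r(1,2^j,2^k)$, as $r$ varies. For $x\in R$, the $j$th piece of $T'_{r,h}f(x)$ is at most $h^{-3}\int_{B_R}f$, where
$$B_R=\big(x_R+[8r,18r)\times[8s,18s)\times[8h,18h)\big)\cap\{b_{r,h}>k-k_0\}\subset35R.$$
Apply (14) with $\xi=x_R+4(r,s,h)$, $X=R$, $Y=B_R$, $a=0$ and $b=k-k_0$. This gives
$$w(R)\sigma(B_R)^{p-1}\le C2^{-k(p-1)}h^{3p}.$$
The ratio $h^3/|R|$ is constant on the grid. By Lemma 2, the supremum over $h$ of this piece has weak norm at most $C2^{-k/p'}\|f\|_{L^p(w)}$. Summing in $j$ and $k$,
$$\Big\|\sup_h\sum_{r\le h}T'_{r,h}f\Big\|_{L^{p,\infty}(w)}\le C\sum_{k\ge0}(k+1)2^{-k/p'}\|f\|_{L^p(w)}\le C\|f\|_{L^p(w)}.$$

**Step 4: one value of $r$.** Fix $a,b,r$. We claim that, for all $f\ge0$ and $\lambda>0$,
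$$\lambda^p\,w\Big(\Big\{\sup_{h\ge r}T^{a,b}_{r,h}f>\lambda\Big\}\Big)\le C\,2^{-a-b(p-1)}\int f^pw.\tag{15}$$

We may take $\lambda=1$. For a dyadic box $R$ with sides $(r,h,h)$, $h\ge r$, let
$$X_R=\{x\in R:T^{a,b}_{r,h}f(x)>1\}.$$
These sets cover the level set in (15), and each is a finite union of cubes of $\mathcal D_r$. If $X_R\ne\emptyset$, choose one of its cubes $P$ with the largest second coordinate, and put
$$B_R=S(P,h)\cap\{b_{r,h}=b\},\qquad\xi=x_P+(4r,4r,4h).$$
Then $B_R\subset35R$ and $\int_{B_R}f>h^3$. By the choice of $P$,
$$\xi-X_R\subset[3r,4r]\times[3r,5h]\times[3h,5h]\subset\Gamma,$$
and also
$$B_R-\xi\subset[4r,13r]\times[4r,17h]\times[4h,13h]\subset\Gamma.$$
This is where $n=3$ is essential: only one coordinate has to be maximized. By (14),
$$w(X_R)\sigma(B_R)^{p-1}\le C2^{-a-b(p-1)}h^{3p}.$$

Take finitely many such boxes, order them by increasing $h$, and set $m_R=h^3$. If $R'$ has sides $(r,h',h')$ with $h'\le h$, and $B_{R'}$ meets $B_R$, then $R'\subset105R$. For each $h'$ there are at most $C(h/h')^2$ such boxes. Since
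$$\sum_{h'\le h}(h/h')^2(h')^3\le2h^3,$$
condition (3) holds with an absolute constant. Lemma 1 proves (15).

**Step 5: summation in $r$.** Fix $a,b$, and write $\mathcal F=\mathcal F_a^-(w)$ and $\mathcal G=\mathcal F_b^+(\sigma)$. Tubes increase with $k$. Hence, for $P\in\mathcal D_r$:

- if $b_{r,h}=b$ on $P$ and $k\ge b+k_0$, then $P\in\mathcal G$;
- if $a_{r,h}=a$ on $P$ and $k\ge a+k_0$, then $P\in\mathcal F$.

By the first statement, $T^{a,b}_{r,h}f$ depends on $f$ only through its integrals over the cubes of $\mathcal G\cap\mathcal D_r$. Thus $T^{a,b}_{r,h}f=T^{a,b}_{r,h}f_r$, where
$$f_r=\sum_{P\in\mathcal G\cap\mathcal D_r}\Big(\frac1{\sigma(P)}\int_Pf\Big)\sigma1_P.$$
Since $\sigma^pw=\sigma$, Lemma 4 and (12) with $\phi=f/\sigma$ give
$$\sum_r\int f_r^pw\le C(b+1)\int f^pw.$$

Put $g_r=\sup_{h\ge r}T^{a,b}_{r,h}f$. This function has a constant value $c_P$ on each $P\in\mathcal D_r$. Apply (15) to each $f_r$ and sum. For every $\lambda>0$,
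$$\lambda^p\sum_{P:\,c_P>\lambda}w(P)=\lambda^p\sum_rw(\{g_r>\lambda\})\le D^p,\tag{16}$$
where
$$D=C\,2^{-a/p-b/p'}(b+1)^{1/p}\|f\|_{L^p(w)}.$$

For fixed $h$, at most $a+k_0$ values of $r$ have $k<a+k_0$. For the other values, $T^{a,b}_{r,h}f$ is supported on cubes of $\mathcal F\cap\mathcal D_r$. Therefore
$$\sup_h\sum_{r\le h}T^{a,b}_{r,h}f\le(a+k_0)\sup_rg_r+\sum_{P\in\mathcal F}c_P1_P.$$
By (16), $\|\sup_rg_r\|_{L^{p,\infty}(w)}\le D$. By (16), (13) and Lemma 4, the last sum has weak norm at most $C(a+1)D$. Thus
$$\Big\|\sup_h\sum_{r\le h}T^{a,b}_{r,h}f\Big\|_{L^{p,\infty}(w)}\le C(a+1)(b+1)\,2^{-a/p-b/p'}\|f\|_{L^p(w)}.$$
This is summable over $a,b\ge0$. Together with Step 3, it completes the proof. ∎

## 6. Failure of the weak type for $n\ge4$

We begin with a two-weight example on $\mathbb R^{n-1}$ based on the two-dimensional Hardy operator. This mechanism goes back to Sawyer [S1] and was used for $M^+$ by Wang [W]. The new step uses one further variable to merge the two weights into one. Constants $C,c$ below depend only on $n$ and $p$.

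**Step 1: two weights.** Fix $N\ge1$. Let $I$ range over the dyadic subintervals of $[0,1)$ of length at least $2^{-N}$. Let $\tau$ range over the midpoints of those of length $2^{-N}$. In $\mathbb R^{n-1}$, which has at least three coordinates, put
$$\xi_\tau=(\tau,-\tau,0,\dots,0),\qquad\zeta_I=(\sup I,-\inf I,1,\dots,1).$$
Let $\varphi\ge0$ be a nonzero Lipschitz function supported within distance $2^{-N-3}$ of the origin. Let $u_\tau$ be the multiple of $\varphi^p(\cdot-\xi_\tau)$ with integral $2^{-N}$. Let $\nu_I$ be the multiple of $\varphi^{p'}(\cdot-\zeta_I)$ with integral $|I|^{1-p'}$. All these functions have disjoint supports. Set $u=\sum u_\tau$ and $\nu=\sum\nu_I$.

Suppose that $Q^-=Q^-(x,h)$ meets $\operatorname{supp}u_\tau$ and $Q^+=Q^+(x,h)$ meets $\operatorname{supp}\nu_I$. The first two coordinates force $\tau\in I$, and the third forces $h\ge1/4$.

So if $u(Q^-)\nu(Q^+)>0$, the intervals $I$ that occur form a chain. If $I_0$ is the smallest, then $u(Q^-)\le|I_0|$ and $\nu(Q^+)\le C|I_0|^{1-p'}$. Consequently
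$$h^{-1}\langle u\rangle_{Q^-}^{1/p}\langle\nu\rangle_{Q^+}^{1/p'}\le C\qquad\text{for all }x,h.\tag{17}$$

Let $g=\sum_I|I|^{p'-1}\nu_I$. Each summand has integral $1$, and each $\tau$ lies in $N+1$ of the intervals $I$. If $\tau\in I$ and $x\in\operatorname{supp}u_\tau$, then $\operatorname{supp}\nu_I\subset Q^+(x,2)$. Thus
$$\int u=1,\qquad\int_{\{\nu>0\}}g^p\nu^{1-p}=\sum_I|I|=N+1,\qquad\int_{Q^+(x,2)}g\ge N+1\quad(x\in\operatorname{supp}u).\tag{18}$$

**Step 2: one weight.** The functions $U=u^{1/p}$ and $V=\nu^{1/p'}$ are bounded and have a common Lipschitz constant $L\ge1$, depending on $N$. For $0<\varepsilon<1/2$ define
$$W=\left(\frac{1+U/\sqrt\varepsilon}{1+V/\sqrt\varepsilon}\right)^p,\qquad w_N(x,t)=W(x)e^{t/\varepsilon},\qquad(x,t)\in\mathbb R^{n-1}\times\mathbb R.$$
By (11),
$$[w_N]_{A_p^+}^{1/p}\le C\sup_{x,h}\ \min(1,\varepsilon/h)\,[W]_{x,h}^{1/p}.$$

Suppose first that $h\le L^{-2}$. Comparing the supremum and infimum of $W$ on $Q^-\cup Q^+$ gives
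$$[W]_{x,h}^{1/p}\le(1+2Lh/\sqrt\varepsilon)^2\le2+8L^2h^2/\varepsilon.$$
The expression in the supremum is then at most $2+8L^2h\le10$.

Suppose next that $h>L^{-2}$. We have $W^{1/p}\le1+U/\sqrt\varepsilon$ and $W^{-1/p}\le1+V/\sqrt\varepsilon$. Minkowski's inequality and (17) give
$$\frac\varepsilon h[W]_{x,h}^{1/p}\le\frac1h\big(\sqrt\varepsilon+\langle u\rangle_{Q^-}^{1/p}\big)\big(\sqrt\varepsilon+\langle\nu\rangle_{Q^+}^{1/p'}\big)\le C+L^2\sqrt\varepsilon\,\big(1+\|U\|_\infty+\|V\|_\infty\big).$$
Choose $\varepsilon=\varepsilon(N)$ so that the last term is at most $1$. Then $[w_N]_{A_p^+}\le C$, uniformly in $N$.

Let $f(x,t)=g(x)1_{[\varepsilon,2\varepsilon)}(t)$ and $Z=\operatorname{supp}u\times[0,\varepsilon)$. Since $u$ and $\nu$ have disjoint supports, $W\ge\varepsilon^{-p/2}u$ everywhere and $W\le\varepsilon^{p/2}\nu^{1-p}$ on $\{\nu>0\}$. By (18),
$$M^+f\ge2^{-n}\varepsilon(N+1)\ \text{ on }Z,\qquad w_N(Z)\ge\varepsilon^{1-p/2},\qquad\int f^pw_N\le e^2\varepsilon^{1+p/2}(N+1).$$
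The powers of $\varepsilon$ cancel, and we obtain
$$\|1_ZM^+f\|_{L^{p,\infty}(w_N)}\ge c\,(N+1)^{1/p'}\|f\|_{L^p(w_N)}.\tag{19}$$
This inequality involves $w_N$ only on the slab $0\le t<1$.

**Step 3: gluing.** On that slab, $w_N$ is bounded above and away from zero. Define $w=1$ for $t<1$, and
$$w(x,t)=\lambda_Nw_N(x,t-N)\qquad\text{for }N\le t<N+1,\quad N\ge1.$$
Choose the constants $\lambda_N$ inductively, so that the infimum of $w$ on each slab is at least its supremum below that slab.

Consider a pair $Q^\pm$ in $\mathbb R^n$. Let $\Sigma$ be the slab, or the half-space $\{t<1\}$, that contains their common vertex. We must bound
$$h^{-n}\|w^{1/p}\|_{L^p(Q^-)}\|w^{-1/p}\|_{L^{p'}(Q^+)}.$$
Split each cube into its part in $\Sigma$ and the rest. The product of the two parts in $\Sigma$ contributes at most $C$, by Step 2. In each of the other three products, every value of $w$ on the part of $Q^-$ is at most every value of $w$ on the part of $Q^+$. So each contributes at most $1$.

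Thus $w\in A_p^+$. By (19), the weak $(p,p)$ norm of $M^+$ with respect to $w$ is at least $c(N+1)^{1/p'}$ for every $N$. This proves Theorem B(d). ∎
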